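\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\diff}{\mathrm d}
\newcommand{\Sig}{\overline\Sigma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\title{Rotation of orbits and negative contact forms\\ in the circular restricted three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the regularised planar circular restricted three-body problem is of contact type for every mass ratio and every energy between the highest critical value and zero. The contact forms are negative on the Hamiltonian vector field, so they avoid the obstruction which Nicholls found in this range. They come from a closed 1-form which vanishes nowhere on the flow. The same form shows that every compact part of the energy hypersurface also carries a positive contact form. Hence no periodic orbit can remove the restriction on the de Rham class in Nicholls' theorem. The upper end of the energy range is optimal: from zero upwards there is no negative contact form.
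\end{abstract}

\tableofcontents

\section{Introduction}

Holomorphic curve methods apply to an energy level of the restricted three-body problem once its flow is known to be a Reeb flow. For the bounded components below and slightly above the first critical value this is due to Albers, Frauenfelder, van Koert and Paternain~\cite{AFKP} in the plane and to Cho, Jung and Kim~\cite{CJK} in space. Liu and Salom\~ao~\cite{LS} reach the second critical value for small mass ratios, and compact regular levels are treated in~\cite{BS}.

Above the highest critical value $H(L_5)$ the level is connected and noncompact. For positive energies the Liouville form $\lambda$ is a contact form. For energies in $[-\sqrt2,0)$ and small mass ratios, Nicholls~\cite{Nic} constructed periodic orbits of negative action. They exclude contact forms which are positive on the flow. In the spatial problem they exclude all of them, but in the planar problem only those in a half-line of de Rham classes. This leaves open whether the planar flow is a Reeb flow. We show that it always is.

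\begin{theorem}\label{thm A}
For every mass ratio and every energy strictly between $H(L_5)$ and zero, the regularised planar restricted three-body problem is of negative contact type.
\end{theorem}

\begin{theorem}\label{thm B}
For the same parameters there is a map from the regularised energy hypersurface to the circle whose derivative along the flow vanishes nowhere. Every compact subset of the hypersurface is of positive contact type.
\end{theorem}

Theorem~\ref{thm main} gives the full statement. To fix the terms, identify the plane with $\mathbb C$ and put primaries of masses $m_1=1-\mu$ and $m_2=\mu$ at $M_1=-m_2$ and $M_2=m_1$. By symmetry we assume $0<\mu\le\frac12$. With $r_i=|q-M_i|$ and $r=|q|$ the Hamiltonian is
\[
H=\tfrac12|p-iq|^2-\Omega(q),\qquad \Omega=U+\tfrac12r^2,\qquad U=\frac{m_1}{r_1}+\frac{m_2}{r_2},
\]
and $H(L_5)=\frac12(m_1m_2-3)$. Let $\Sig$ be the regularisation of $H^{-1}(c)$, where always $c>H(L_5)$, and let $V$ be the regularised Hamiltonian vector field. It spans the kernel of $\omega=\diff\lambda$. A primitive $\alpha$ of $\omega$ on $\Sig$ is therefore a contact form exactly if $\alpha(V)$ has no zero. We call it \emph{positive} or \emph{negative} according to the sign of $\alpha(V)$, compare~\cite{Ben,CV}. If $\alpha$ is negative, the Hamiltonian flow is a positive reparametrisation of the Reeb flow of $-\alpha$.

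By \cite[lemma 2.1]{Nic}, the group $H^1_{\mathrm{dR}}(\Sig)$ is generated by a form $\beta_0$ which counts twice the rotation number of a closed orbit minus its two winding numbers around the primaries. The planar part of \cite[theorem 5.3]{Nic} reads as follows. Given $c\in[-\sqrt2,0)$ and $C_0\in\RR$, for small $\mu$ there is no positive contact form with $[\alpha-\lambda]=C[\beta_0]$ and $C\ge C_0$. All orbits used there have $\int\beta_0=-1$. Our main point is that this sign is universal: the class $[\beta_0]$ contains a form which is negative on $V$ everywhere. Adding a large multiple of it to a suitable primitive gives theorem~\ref{thm A}.

The correction of a primitive by an angular form is familiar from magnetic flows on surfaces~\cite{Ben}. The passage from crossings to closed forms by averaging goes back to Schwartzman~\cite{Sch} and Sullivan~\cite{Sul}. The use of a section over a curve, and of curves which orbits touch from one side only, follows Birkhoff~\cite{Bir}.

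Chapter~\ref{ch hyp} describes $\Sig$ in elliptic coordinates. In chapter~\ref{ch peri} we show that $-\beta_0$ counts close approaches to the segment between the primaries. If some orbit has no such approach, then some orbit encircles both primaries forever. Chapter~\ref{ch bar} excludes this for $c\le0$, using an elementary inequality proved in chapter~\ref{ch ineq}. The forms are constructed in chapter~\ref{ch main}.

\section{Energy hypersurfaces}\label{ch hyp}

Write $q-M_i=r_ie_i$ with $e_i=e^{i\varphi_i}$. Put $I=[M_1,M_2]$ and $\delta=m_1-m_2\in[0,1)$. We have $q=\sum m_ir_ie_i$ and $\sum m_ir_i^2=r^2+m_1m_2$. The equation of motion is $\ddot q+2i\dot q=\nabla\Omega$. Since $c>H(L_5)$, the speed $v=|\dot q|$ satisfies
\begin{equation}\label{eq speed}
v^2=r^2+2U+2c>\sum m_iv_i^2,\qquad v_i^2:=r_i^2+\frac2{r_i}-3=\frac{(1-r_i)^2(2+r_i)}{r_i}.
\end{equation}
The reflection $\rho(q,\dot q)=(\bar q,-\bar{\dot q})$ reverses the flow.

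We use the classical Thiele regularisation~\cite{Sze}
\[
q=\tfrac12(\delta+\cosh\zeta),\qquad \zeta=\xi+i\nu\in\mathbb C/2\pi i\mathbb Z,\qquad \diff t=4r_1r_2\,\diff\tau,
\]
and denote $\diff/\diff\tau$ by a prime. Here $r_1-r_2=\cos\nu$. Abbreviate
\begin{gather*}
s=\cosh\xi=r_1+r_2,\qquad \sigma=\sinh\xi,\qquad u=\delta\cos\nu,\\
A_1=\sin\nu\,(\cos\nu+\delta s),\qquad A_2=\sigma(s+u).
\end{gather*}
The equations become
\begin{equation}\label{eq thiele}
\zeta''+2i(s^2-\cos^2\nu)\zeta'=\tfrac12\nabla W,\qquad |\zeta'|^2=W,
\end{equation}
where
\[
W=16r_1r_2v^2=A_1^2+A_2^2+16(s-u)+8c(s^2-\cos^2\nu).
\]
The function $W$ is positive on the whole cylinder. The hypersurface $\Sig$ is the quotient of $\{|\zeta'|^2=W\}$ by the free involution $(\zeta,\zeta')\mapsto(-\zeta,-\zeta')$. Near each primary this is the Levi-Civita double cover of the Moser regularisation.

Multiplication by $2\sinh\bar\zeta$ sends $\dot q$ to $\zeta'$ and $iq$ to $A_1+iA_2$. So it sends $p=\dot q+iq$ to $P-i\Lambda$, where
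\[
P=\xi'+A_1,\qquad \Lambda=-\nu'-A_2 .
\]
In particular $\lambda=p\cdot\diff q=\frac14(P\,\diff\xi-\Lambda\,\diff\nu)$ is smooth on $\Sig$. From \eqref{eq thiele} we get
\begin{equation}\label{eq mom}
\begin{aligned}
P'&=8\sigma(1+cs)+\delta\sigma\sin\nu\;P-(2s^2-1+su)\Lambda,\\
\Lambda'&=-8\sin\nu\,(\delta+c\cos\nu)-(\cos2\nu+su)P-\delta\sigma\sin\nu\;\Lambda .
\end{aligned}
\end{equation}
Finally let $\vartheta=\arg\dot q$ and $\psi=\arg\zeta'$. As $\sinh^2\zeta=4(q-M_1)(q-M_2)$, the de Rham generator is
\[
\beta_0=\tfrac1{2\pi}(2\,\diff\vartheta-\diff\varphi_1-\diff\varphi_2)=\tfrac1\pi\,\diff\psi .
\]
Its periods are integers.

\section{Rotation of orbits}\label{ch peri}

\subsection{Pericentres}

We measure the distance from $I$ by the convex function $\Phi=r_1+r_2+\frac14q_2^2$. Off $I$ let $n_\Phi=\nabla\Phi/|\nabla\Phi|$. A state with $\dot q=ivn_\Phi$ is called a \emph{direct tangency}.

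\begin{lemma}\label{lem peri}
Off $I$ we have $n_\Phi\cdot e_i>0$. At every direct tangency $\ddot\Phi>0$.
\end{lemma}

\begin{proof}
Put $\eta=\frac14\sin^2\nu$ and $\Theta=1+e_1\cdot e_2=\sigma^2/(2r_1r_2)>0$. Using $q_2^2=\sigma^2\eta$ we find
\begin{gather*}
\nabla\Phi\cdot e_1=\Theta(1+r_2\eta),\qquad \nabla\Phi\cdot e_2=\Theta(1+r_1\eta),\qquad \partial_{q_1}\Phi=\Theta\cos\nu,\\
|\nabla\Phi|^2=2\Theta(1+s\eta+\tfrac14r_1r_2\eta).
\end{gather*}
So $c_i:=n_\Phi\cdot e_i\in(0,1]$. Let $\kappa_\Phi\ge0$ be the curvature of the level curve. At a direct tangency \eqref{eq speed} gives
\[
\frac{\ddot\Phi}{|\nabla\Phi|}=\kappa_\Phi v^2+2v+\nabla\Omega\cdot n_\Phi>\sum m_i\bigl(\kappa_\Phi v_i^2+2v_i+c_i(r_i-r_i^{-2})\bigr).
\]
We show that each bracket is nonnegative. By symmetry take $i=1$. Only $r_1<1$ needs an argument.

The Hessian of $\Phi$ on the unit tangent is $c_1^2/r_1+c_2^2/r_2+\frac12(\operatorname{Re}n_\Phi)^2$. Hence $2r_1\kappa_\Phi=c_1(1+r_1B)$ with
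\[
B=\frac{(1+r_1\eta)^2/r_2+\frac12-2\eta-\eta(1+r_2\eta)(1+\frac14r_2)}{(1+r_2\eta)(1+s\eta+\frac14r_1r_2\eta)} .
\]
We have $r_2\le1+r_1-2\eta$ and $\eta\le\frac14$. If $r_1\le\frac12$, then $1+\cos\nu\le2r_1$ gives $\eta\le r_1(1-r_1)$. It follows that $r_2\eta\le r_1$ and
\[
(1+r_2\eta)(1+\tfrac14r_2)\le\tfrac12(1+2\eta-2\eta^2)(3-\eta)<2 .
\]
With $1/r_2\ge2-r_2$, the numerator of $B$ is at least $\frac32-r_1-2\eta$. This is at least $\frac32(1-r_1)^2$ for $r_1\le\frac13$ and at least $1-r_1$ for $r_1\ge\frac13$. In both cases it is at least $(1-r_1)(3+7r_1)/(2+10r_1)$. The denominator is at most $(1+r_1)(1+\frac32r_1)\le\frac16(2+r_1)(3+7r_1)$. Therefore
\[
B\ge\frac{3(1-r_1)}{(2+r_1)(1+5r_1)} .
\]
Replacing $2v_1$ by $2c_1v_1$, the bracket in question is at least
\[
\frac{c_1(1-r_1)}{2r_1}\Bigl(B(1-r_1)(2+r_1)+4\sqrt{r_1(2+r_1)}-3(1+r_1)\Bigr).
\]
The geometric and harmonic means of $3r_1$ and $(2+r_1)/3$ give $\sqrt{r_1(2+r_1)}\ge3r_1(2+r_1)/(1+5r_1)$. Inserting the two lower bounds yields exactly zero.
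\end{proof}

Let $\cS\subset\Sig$ be the closed, $\rho$-invariant set of all direct tangencies and all states over $I$, collisions included. On the cylinder $\Phi=1+\Xi^2$, where
\[
\Xi=\sinh(\xi/2)\sqrt{2+\eta\cosh^2(\xi/2)}
\]
is odd and $\partial_\xi\Xi>0$. Let $\chi$ be the angle from $\nabla\Xi$ to $\zeta'$. Then $\diff\chi/\pi$ is cohomologous to $\beta_0$, and $\Xi'$ has the sign of $\cos\chi$. The pairs $(\zeta,\chi)$ with $\chi\in\RR$ form an infinite cyclic cover of $\Sig$ with deck transformation $T(\zeta,\chi)=(-\zeta,\chi+\pi)$. Over $\Sig\setminus\cS$ there is a unique integer $N$ with
\begin{equation}\label{eq N}
(-1)^N\xi>0,\qquad |\chi+\tfrac\pi2-N\pi|<\pi .
\end{equation}
It is locally constant, and $N\circ T=N+1$.

\begin{lemma}\label{lem count}
Every orbit meets $\cS$ at isolated times only. At each of them $N$ drops by one or two.
\end{lemma}

\begin{proof}
At a direct tangency with $\xi>0$, lemma~\ref{lem peri} says that $\chi$ passes downwards through $\frac\pi2$ modulo $2\pi$. So $N$ drops by two. At a transverse crossing from $\xi>0$ to $\xi<0$ we have $\cos\chi<0$, and $N$ drops by one.

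Up to $T$, the remaining case is $\xi=\xi'=0$ and $\nu'>0$, say at $\tau=0$. By \eqref{eq thiele}, $\xi''=2\nu'\sin^2\nu+O(\xi)$. So the Taylor series of $\xi$ and of $\Xi$ start with a positive multiple of $\tau^2$ or $\tau^4$. Again $\chi$ passes downwards through $\frac\pi2$, with $\xi>0$ before and after, and $N$ drops by two.
\end{proof}

\subsection{Encircling orbits}

Write $\dot q=-ivn$ with a unit vector $n$, and put $\Omega_n=\nabla\Omega\cdot n$. The clockwise curvature of the orbit is
\begin{equation}\label{eq curv}
\kappa=\frac{2v-\Omega_n}{v^2},\qquad\text{and}\qquad \dot n=\kappa\dot q .
\end{equation}

\begin{definition}
A state off $I$ is \emph{encircling} if $\dot\varphi_1<0$ and $\dot\varphi_2<0$, that is, if $n\cdot e_1>0$ and $n\cdot e_2>0$. The set of these states is $\cR$.
\end{definition}

For states off $I$ we take $\xi>0$ from now on. Then $\cR$ is given by
\begin{equation}\label{eq R}
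-\sigma\nu'>|\xi'\sin\nu| .
\end{equation}

\begin{lemma}\label{lem curv}
Let $q\notin I$ and $n\cdot e_1,\,n\cdot e_2\ge0$.
\begin{enumerate}
\item[(i)] We have $\kappa>0$ and $\Omega_n\le r$. If $v\le r$, then $\Omega_n<2v-v^2/r$.
\item[(ii)] Let $c\le0$. At a state of $\cR$ with $\dot r=0$ we have $\ddot r<0$, provided that $v\le r$ or $r\ge\frac32$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_i=n\cdot e_i$ and $y_i=\max(r_i-r_i^{-1/2},0)$. Then $r_i-r_i^{-2}\le2y_i-y_i^2/r_i$. Also $y_i\le v_i$, because $2\sqrt{r_i}+1/r_i\ge3$. So $y:=\sum m_ic_iy_i<v$ by \eqref{eq speed}. As $\sum m_ic_ir_i=q\cdot n\le r$, we get $\Omega_n\le r$ and, by the Cauchy--Schwarz inequality,
\[
\Omega_n=\sum m_ic_i(r_i-r_i^{-2})\le2y-y^2/r .
\]
This proves (i).

In (ii) we have $n=q/r$ and
\[
r\ddot r=v^2-2rv+r\Omega_n=(v-r)^2-\sum m_i\,q\cdot e_i/r_i^2 .
\]
For $v\le r$ apply (i). For $r\ge\frac32$, the bound $|q\wedge e_i|\le|M_i|$ gives
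\begin{equation}\label{eq qe}
q\cdot e_i\ge r-|M_i|^2/r\ge\tfrac56 .
\end{equation}
If also $v>r$, then $(v-r)^2\le U^2/r^2\le\frac49\sum m_i/r_i^2$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem K}
If some orbit avoids $\cS$, then $\cR$ contains a nonempty set $\cK$ which is closed in $\Sig$ and invariant under the flow and under $\rho$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem count}, an orbit meets $\cS$ exactly if $N$ takes two values on it. So the union $\mathcal N$ of the orbits avoiding $\cS$ is closed. All states of $\mathcal N$ with $\dot\Phi=0$ have $n=n_\Phi$ and lie in $\cR$.

At a boundary point of $\cR$ off $I$ some $n\cdot e_i$ vanishes, so $\dot q=\pm ve_i$. The sign is that of $\dot\Phi$. There
\[
\tfrac{\diff}{\diff t}(r_i\,n\cdot e_i)=\kappa r_i\,\dot q\cdot e_i,\qquad \kappa>0 .
\]
Hence orbits enter $\cR$ at boundary points with $\dot\Phi>0$ and leave its closure at those with $\dot\Phi<0$. The union $\cK$ of the orbits of $\mathcal N$ which stay in the closure of $\cR$ is thus a closed subset of $\cR$.

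It remains to see that $\cK$ is nonempty. This is clear if $\mathcal N\subset\cR$. Otherwise take a state of $\mathcal N\setminus\cR$. After applying $\rho$ we may assume $\dot\Phi<0$. Its orbit then stays outside $\cR$ with $\dot\Phi<0$ for all later times. Its forward limit set is nonempty, lies in $\mathcal N$ and has $\dot\Phi=0$, so it lies in $\cK$.
\end{proof}

\section{Barriers for encircling orbits}\label{ch bar}

The aim of this chapter is the following statement.

\begin{proposition}\label{prop cross}
For $H(L_5)<c\le0$ every orbit meets $\cS$.
\end{proposition}

Suppose that it fails, and let $\cK$ be as in lemma~\ref{lem K}. At a minimum of $r$ on $\cK$, lemma~\ref{lem curv}(ii) gives $r<\frac32$.

\begin{definition}
Let $D\supset\{r\le\frac32\}$ be a compact region, symmetric under conjugation and bounded by a simple closed $C^1$ curve. A \emph{barrier} over $D$ is a continuous function $F$ on the part of $\cR$ over a neighbourhood of $D$ such that
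\begin{enumerate}
\item[(a)] $F\circ\rho=-F$, and $F$ increases strictly when the velocity is turned anticlockwise;
\item[(b)] along orbits, $F$ changes from positive to negative at each of its zeros;
\item[(c)] the clockwise tangent directions of $\partial D$ lie in $\cR$ and are zeros of $F$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem barrier}
The existence of a barrier contradicts the existence of $\cK$.
\end{lemma}

\begin{proof}
Take a state of $\cK$ with $r<\frac32$. By symmetry assume $F\le0$. Afterwards $F<0$ as long as the orbit is in $D$. It cannot reach $\partial D$, where its velocity would point strictly inwards. Its forward limit set is a compact invariant subset of $\cR$ with $F\le0$, and hence with $F<0$ by (b).

By \eqref{eq R} and compactness, the orbits in this limit set are graphs $\xi=f(\nu)$, $\nu\in\RR$, traversed with decreasing $\nu$. Choose such a graph with minimal $f(0)$. Its mirror image $\tilde f(\nu)=f(-2\pi-\nu)$ has $F>0$. By (a), $\frac{\diff}{\diff\nu}(f-\tilde f)>0$ at every zero of $f-\tilde f$. One zero is $-\pi$, so $f(-2\pi)<\tilde f(-2\pi)=f(0)$. This contradicts minimality.
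\end{proof}

It therefore suffices to construct a barrier for each $c\le0$.

\subsection{Energies up to $-1$}

Let $c\le-1$. Take a large disc $D$ with $v<r$ on its boundary, and
\[
F=\xi'+A_1\min(1,v/r).
\]
Property (a) is clear. At a zero with $v\ge r$ we have $P=0$. Then $W\ge A_1^2+A_2^2$ and $\nu'<0$ give $\Lambda\ge0$, so $P'<0$ by \eqref{eq mom}.

At a zero with $v\le r$ we have $\dot q=-ivq/r$. Near it, $\xi'+A_1v/r$ is a positive multiple of $\dot r$. Its derivative is negative by lemma~\ref{lem curv}(ii). This gives (b) and (c).

\subsection{Energy zero}

Let $c=0$ and write $v_0=(r^2+2U)^{1/2}$ for the speed. Put $\ell=\Lambda/\sigma$ and
\begin{equation}\label{eq F}
F_0=P+\delta\sin\nu\;\Gamma(\ell),\qquad
\Gamma(\ell)=\begin{cases}\ell,&\ell\le\frac32,\\[2pt] \frac94-\frac12\ell,&\frac32\le\ell\le\frac52,\\[2pt] 5/\ell-1,&\ell\ge\frac52.\end{cases}
\end{equation}
The function $\Gamma$ is continuous. Write $\Gamma_\ell$ for its derivative, so that $|\Gamma_\ell|\le1$. At the two corners, statements about derivatives refer to both adjacent branches.

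The function $F_0$ is odd under $\rho$. Its derivative under anticlockwise turning is $-\nu'-\delta\Gamma_\ell\,\xi'\sin\nu/\sigma$, which is positive by \eqref{eq R}. So (a) holds.

\begin{lemma}\label{lem zero}
At every zero of $F_0$ in $\cR$ with $r\le1.78$ we have $F_0'<0$.
\end{lemma}

\begin{proof}
\emph{The branch $\ell\le\frac32$.} Let $Y=m_1e_1+m_2e_2$. Multiplication by $2\sinh\bar\zeta$ sends $Y$ to $2(\sigma-i\delta\sin\nu)$. Hence $\sigma F_0=8r_1r_2\,Y\cdot p$ on this branch. At a zero,
\begin{equation}\label{eq cap}
p=-\tfrac i2\ell Y,\qquad v_0n=q+\tfrac12\ell Y .
\end{equation}
Here $\ell>0$, since $2U=\ell v_0\,n\cdot Y-\frac14\ell^2|Y|^2$ and $n\cdot Y>0$. Hamilton's equations give
\[
\tfrac{\diff}{\diff t}(e_i\cdot p)=e_i\cdot\nabla U+(e_i\wedge p)\bigl(e_i\wedge(p-iM_i)\bigr)/r_i .
\]
With \eqref{eq cap} we obtain
\[
\tfrac{\diff}{\diff t}(Y\cdot p)=\sum m_i\frac{e_i\cdot Y}{r_i^2}\Bigl(\tfrac12\ell r_i(v_0\,n\cdot e_i-r_i)-1\Bigr).
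\]
Each bracket is at most $\frac3{16}v_0^2-1$. For $r\le\frac32$ we have $v_0\le\frac94$. For $r\ge\frac32$ we have $r_i\ge\frac12+m_i$, so $U\le1$ and $v_0^2\le5.17$. In both cases the brackets are negative.

Clearly $e_1\cdot Y>0$. Suppose $e_2\cdot Y\le0$. Then $e_1\cdot e_2<0$, so $r_1^2+r_2^2<1$ and $r<1$. Moreover $0<v_0\,n\cdot e_2\le q\cdot e_2\le m_2(r_2-r_1)$. Thus $U\ge\sqrt2m_1+m_2>1.2$. This contradicts $2U\le(r+\frac34)^2-r^2<2.1$. So $e_2\cdot Y>0$, and $F_0'<0$.

\emph{The branches $\ell\ge\frac32$.} Put $g=\Gamma(\ell)$, $k=-\Gamma_\ell(\ell)>0$ and $w=\sigma^2$. At a zero,
\[
\xi'=-\sin\nu\,(\cos\nu+\delta s+\delta g),\qquad \nu'=-\sigma(\ell+s+u).
\]
The energy relation and \eqref{eq R} become
\begin{gather}
w\ell(\ell+2s+2u)+\sin^2\nu\;g(\delta^2g+2\delta^2s+2u)=16(s-u),\label{eq E}\\
w(\ell+s+u)>\sin^2\nu\;|\cos\nu+\delta s+\delta g| .\label{eq R2}
\end{gather}
From \eqref{eq mom} we get $-\sigma F_0'=wJ_1+k\sin^2\nu\,J_2$, where
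\begin{align*}
J_1&=\ell(2s^2-1+su)+ug\ell+g(su+\delta^2)-8,\\
J_2&=g(2u^2-\delta^2+\delta^2su)+\delta^2sg\ell+\ell(su+\delta^2)-8\delta^2 .
\end{align*}
Lemma~\ref{lem ineq} below shows that this is positive.
\end{proof}

We next find $D$. Let $\frac32\le r\le1.78$. Then $U\le1$, and $q\cdot Y\ge r-m_1m_2/r\ge\frac43$ by \eqref{eq qe}. So the positive solution $\ell$ of $|q+\frac12\ell Y|=v_0$ is at most $\frac32$. The direction $-i(q+\frac12\ell Y)$ lies in $\cR$ by \eqref{eq qe}, and it is a zero of $F_0$. Furthermore
\[
|q\wedge Y|=m_1m_2|r_1-r_2|\,|e_1\wedge e_2|\le\frac1{4r}.
\]
In polar coordinates the integral curves of this direction field thus satisfy $|\diff r/\diff\varphi|\le3/(16r^2)\le\frac1{12}$. The curve through $1.64\,i$ stays in $1.5<r<1.78$ for $0\le\varphi\le\pi$ and meets the real axis perpendicularly. Together with its mirror image it bounds a region $D$, over which $F_0$ is a barrier.

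\subsection{Energies between $-1$ and zero}

Let $-1<c<0$. Define $F$ by evaluating $F_0$ at the same position and direction, with speed $v_0$ in place of $v$. Properties (a) and (c) persist for the same $D$.

Let $\kappa_0$ be the curvature of the orbit of energy zero with this position and direction. By \eqref{eq curv},
\[
\kappa-\kappa_0=\Bigl(\frac1{v^2}-\frac1{v_0^2}\Bigr)\Bigl(\frac{2vv_0}{v+v_0}-\Omega_n\Bigr).
\]
We claim that this is nonnegative on $\cR$ for $r\le1.78$. For $v\ge r$ this follows from $\Omega_n\le r$.

For $v<r$ it suffices, by lemma~\ref{lem curv}(i), to show $v+v_0\ge2r$. Jensen's inequality gives $U\ge(r^2+\frac14)^{-1/2}$, while $U<-c<1$. So $r^2\in[\frac34,3.17]$. On this interval $2r^2\ge(r^2+\frac14)^{3/2}$, by convexity and the values at the ends. Hence $2U\ge1+1/(4r^2)$, that is, $v_0\ge r+\frac1{2r}$. Now $v^2\ge v_0^2-2$ gives $v\ge r-\frac1{2r}$, and the claim follows.

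Turning clockwise decreases $F_0$. So the derivative of $F$ with respect to arc length is at most that of $F_0$ along the orbit of energy zero. Lemma~\ref{lem zero} now gives (b). This proves proposition~\ref{prop cross}, subject to lemma~\ref{lem ineq}.

\section{The inequality at energy zero}\label{ch ineq}

\begin{lemma}\label{lem ineq}
Let $s>1$ and $0\le\delta<1$. Let either $\ell\ge\frac52$, $g=5/\ell-1$, $k=5/\ell^2$, or $\frac32\le\ell\le\frac52$, $g=\frac94-\frac12\ell$, $k=\frac12$. Then \eqref{eq E} and \eqref{eq R2} imply $wJ_1+k\sin^2\nu\,J_2>0$.
\end{lemma}

The proof fills this chapter. Decimals in equalities are exact. Put
\begin{gather*}
h=1-u,\qquad z=1-u^2,\qquad a=\max(-u,0),\qquad \epsilon=1-\delta^2,\\
x=s-1,\qquad X=\ell x,\qquad Z=\ell^2w=X(2\ell+X).
\end{gather*}
Then $\sin^2\nu\le z$ and $\delta^2\sin^2\nu=z-\epsilon$. We have $J_1=J-\epsilon g$ and $J_2=\delta^2K+\epsilon u(\ell s+2ug)$, where
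\begin{align*}
J&=(\ell+g)(1+u)+ug\ell-8+X(4+u)+X(2X+ug)/\ell,\\
K&=\ell+g\ell-8+u(\ell+X)+g(X+su+2u^2-1).
\end{align*}
The function $J$ increases with $X\ge0$.

\subsection{The range $\ell\ge5$}

Here $-1<g\le0$. So $J_1\ge J$, and $J_2-K=\epsilon\bigl(3-g(X+su-1)\bigr)\ge0$ because $X+su-1\ge-2$. It suffices to show
\begin{equation}\label{eq goal1}
J>\frac{5z}Z\max(-K,0).
\end{equation}

We first bound $Z$. With $Z_0=h(13-3u)=16h-3z$ we claim
\begin{equation}\label{eq Z}
Z\ge Z_0\quad\text{for }u\ge0,\qquad Z\ge Z_0-\tfrac14\quad\text{for }u<0 .
\end{equation}
The second term of \eqref{eq E} is at most $|g|\sin^2\nu\,(-\delta^2-2u)$. This is nonpositive for $u\ge0$, and it is always at most $\sin^2\nu\cos^2\nu\le\frac14$. Suppose $Z\le Z_0$ and put $y=w\ell$. Then $y\le Z_0/5$ and $s+1\le2+Z_0/50$. Therefore
\[
6y+(1+u)(13-3u)(s+1)\le(13-3u)(3.2+0.8u)+\tfrac1{50}z(13-3u)^2\le41.7+5.12<48 .
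\]
Since $x=y^2/(Z(s+1))$, we get
\[
x(16-2y)\ge\frac{(1+u)y^2}{3h}\ge(1+u)(2y-3h).
\]
This says $16(s-u)-2y(s+u)\ge Z_0$, and \eqref{eq E} gives \eqref{eq Z}.

We will use $X/Z\le1/(2\ell)$, its consequence $5|g|X/Z\le\frac12|g|(1-|g|)\le\frac18$, and
\[
J=\ell+\frac{2Z+5(1+u)}\ell+4u-9+ux(\ell+g).
\]

\emph{Let $u\ge0$.} From $2u^2+u-1\le2u$ and $\ell+2g\ge5$ we get $-K\le3-5u+|g|X$. So the right side of \eqref{eq goal1} is at most $\frac{15}{13}+\frac18<1.3$. On the other hand
\[
J\ge2\sqrt{31-27u+6u^2}+4u-9>1.3,
\]
because $17.91-25.6u+8u^2>0$ on $[0,1]$.

\emph{Let $u=-a<0$.} Then $-K\le3+a(\ell+X)+|g|X$ and $Z\ge12.75+16a+3a^2$. In particular $5z/Z\le0.4(1-a)$. The right side of \eqref{eq goal1} is at most
\[
0.4(1-a)(3+a\ell)+\frac{5az}{2\ell}+\frac18 .
\]
Using $x(\ell+g)\le Z/(2\ell)$, the difference of the two sides is at least $b_1\ell+b_2/\ell-b_0$, where
\[
b_1=0.9+0.4(a-\tfrac12)^2,\quad b_2=30.5+18.125a-2a^2+a^3\ge30.5+17a,\quad b_0=10.325+2.8a .
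\]
This is positive, since $4b_1b_2-b_0^2\ge15.39-45.42a+40.96a^2>0$.

\subsection{Lower bounds for $X$ when $\ell\le5$}

From now on $g\ge0$. Equation \eqref{eq E} is equivalent to
\begin{equation}\label{eq E1}
E:=w\ell(\ell+2s+2u)+zg(g+2s+2u)-16(s-u)=\epsilon g(g+2s+2u\cos^2\nu).
\end{equation}
In particular $E\ge0$. With $K^*=K+a\ell s$ we have
\begin{equation}\label{eq J2}
\sin^2\nu\,J_2\ge(z-\epsilon)K^*-za\ell s .
\end{equation}
As $0\le\epsilon\le z$, the lemma follows whenever
\begin{equation}\label{eq goal2}
J>z\max\Bigl(g,-\frac{kK^*}w\Bigr)+\frac{k\ell^2az}2\Bigl(\frac1X+\frac1{2\ell+X}\Bigr).
\end{equation}
The last term equals $kza\ell s/w$.

Put $\theta=0.9-u$. We claim
\begin{align}
X&\ge(1.8-0.1\ell)\,\theta&&\text{for }\tfrac52\le\ell\le5,\label{eq X1}\\
X&\ge\tfrac43h&&\text{for }\tfrac32\le\ell\le\tfrac52\text{ and }u\le0 .\label{eq X2}
\end{align}
For fixed $\ell$ and $u$, the expression defining $E$ is convex in $x\ge0$. In both ranges it is negative at $x=0$. So it is enough to show $E<0$ when $X$ equals the asserted bound.

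For \eqref{eq X1} we may assume $0<\theta<1.9$. At the bound, $E=\sum_{j=-2}^2E_j\ell^j$ with
\[
E_2=-0.2\theta+0.01\theta^2,\qquad E_1=3.6\theta-0.36\theta^2+(3.8-2.2\theta)E_2,\qquad E_{-2}\ge25z .
\]
Since $z\ge\theta(1.9-\theta)$, its second derivative with respect to $1/\ell$ is at least
\[
2\ell^3(15E_2+E_1+z/5)\ge2\ell^3\theta(0.22+0.068\theta-0.022\theta^2)>0 .
\]
Only the two ends remain. At $\ell=5$, using $\theta^3\ge2\theta^2-\theta$,
\[
E=-1.6+2.72\theta-0.8736\theta^2-0.50024\theta^3\le-1.6+3.22\theta-1.87\theta^2<0 .
\]
At $\ell=\frac52$,
\[
E=-0.688+2.1056\theta-2.4697\theta^2+0.02964\theta^3\le-0.688+2.11\theta-2.41\theta^2<0 .
\]

For \eqref{eq X2} put $b=4/(3\ell)<1$ and $x=bh$. Then $E/h$ is quadratic in $h\in[1,2]$, with leading coefficient $2(1-b)(g-\frac43b)>0$. Its values at $h=1$ and $h=2$ are
\[
\tfrac14\ell^2-\tfrac7{12}\ell-\tfrac{95}{144}-\tfrac72b+\tfrac83b^2<0,\qquad \tfrac83(1+b)(\ell+4b-6)<0 .
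\]
This proves both claims.

For $\theta\ge0$ the bound on $Z$ given by \eqref{eq X1} increases with $\ell$. Hence
\begin{equation}\label{eq Z2}
X\ge1.3\,\theta,\qquad Z\ge7.75\,\theta+2.4\,\theta^2\qquad\text{for }\tfrac52\le\ell\le5 .
\end{equation}
For $-0.1<\theta<0$ these inequalities are trivial.

\subsection{The range $\ell\le5$ with $u<0$}

Here $h=1+a$. On both branches $X\ge1.17h$ and $\ell\ge\frac32$, so
\[
X+su+2u^2-1=X(1-a/\ell)-1-a+2a^2\ge0.17-0.61a+1.22a^2>0 .
\]
Therefore $K^*\ge\ell+g\ell-8$.

On the branch $\ell\ge\frac52$ we have $g\le1$, $K^*\ge-3$ and $Z\ge8.9h$. The two terms on the right of \eqref{eq goal2} are at most $(1-a)(1.7+0.3a)$ and $2.9a(1-a)$. On the branch $\ell\le\frac52$ we have $g\le\frac32$, $K^*\ge-4.25$ and $w\ge1.35h$. The two terms are at most $(1-a)(1.6+1.5a)$ and $1.6a(1-a)$. In both cases their sum is at most
\[
(1-a)(1.7+3.2a)<2-0.4a .
\]
It remains to show $J\ge2-0.4a$.

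Replace $X$ by its lower bound, which is affine in $a$ with slope $b=1.8-0.1\ell$ or $b=\frac43$. Then $J$ is quadratic in $a$, with leading coefficient $b(2b-g-\ell)/\ell<0$. So we need only check $a=0$ and $a=1$.

On the branch $\ell\ge\frac52$ the value at $a=0$ is
\[
0.6562\,\ell+10.2488/\ell-3.1032>2 .
\]
At $a=1$ we have $X=3.42-0.19\ell$ and $2X-g\ge4.8$. The value is at least
\[
0.43\,\ell+16.416/\ell-3.652>1.6 .
\]
On the branch $\ell\le\frac52$ the two values are $\frac12\ell+\frac{32}{9\ell}-\frac5{12}$ and $\frac{74}{9\ell}+\frac43-g\ell$. Both exceed $2$, the second because $g\ell\le\frac{81}{32}$.

\subsection{The range $\frac52\le\ell\le5$ with $u\ge0$}

We show $J>\frac74z$ and $\frac7{20}Z+K>0$. Together they give \eqref{eq goal2}.

Drop the term $ugX/\ell$ from $J$ and insert \eqref{eq X1}. This gives $J-\frac74z\ge b_1\ell+b_2/\ell-b_0$ with
\[
b_1=1-0.49\theta+0.12\theta^2,\quad b_2=9.5-5\theta+6.48\theta^2,\quad b_0=5.7325-1.67\theta+0.77\theta^2 .
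\]
For $-0.1\le\theta\le0.9$ these are positive, and
\[
4b_1b_2-b_0^2\ge5.1-19.5|\theta|+\theta^2\bigl(28.66-12.53|\theta|+2.51\theta^2\bigr)\ge5.1-19.5|\theta|+19.4\theta^2>0 .
\]
This proves the first inequality.

By \eqref{eq Z2} we have $X+su+2u^2-1\ge0.17-0.3u+2u^2\ge\frac74u^2$. Also $\ell+\frac74ug\ge\frac52+\frac32u$, as one checks at $u=0$ and $u=1$. So $K\ge-3+\frac52u+\frac32u^2+1.3u\theta$. With \eqref{eq Z2} this gives
\[
\tfrac7{20}Z+K\ge0.12165-0.5545u+1.04u^2>0 .
\]

\subsection{The range $\frac32\le\ell\le\frac52$ with $u\ge0$}

\emph{Suppose $X\ge\frac32h$.} Put $J_*=(\ell+2)(g+2)-12$. By concavity $J_*\ge\frac54\ell-\frac{13}8\ge\frac14$. We have
\begin{align*}
J&=J_*-h(\ell+g+g\ell)+X(4+u+2x)+ugx,\\
K&=J_*-h(\ell+3g+2ug)+X(g+u)+ugx .
\end{align*}
Since $\ell+g+g\ell\le6$ and $x\ge0.6h$,
\[
J-\tfrac32z\ge\tfrac14-0.9uh>0 .
\]
Since $w\ge3h/\ell$ and $J_*\ge hJ_*$,
\[
3w+K\ge h\Bigl(\frac9\ell+J_*-\ell-\frac72g+\frac32\Bigr)\ge h\Bigl(\frac9\ell+2\ell-8\Bigr)>0 .
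\]
So \eqref{eq goal2} holds.

\emph{Suppose $X<\frac32h$.} Put $G=z(g+2s)-w(\ell+2u)$. It is concave in $x$ and positive at $x=0$. At $x=bh$ with $b=3/(2\ell)\le1$, the quotient $G/h$ is concave in $h\in[0,1]$. Its values at the two ends are $\frac{11}2-\ell-6/\ell\ge0$ and $g-1+\frac12b>0$. Hence $G\ge0$.

Using $w+z=s^2-u^2$ one verifies
\begin{align*}
(s-u)(J+K)&=E+(\ell-g)G,\\
J-K&=2w\ell+2zg-(s-u)g\ell\ge g(s-u)(2s+2u-\ell).
\end{align*}
The first line and \eqref{eq E1} give $J+K\ge2\epsilon g$. From $E\ge0$ and $g\le\ell$ we get $(s+u)\ell(\ell+2s+2u)\ge16>\ell^3$. So $2s+2u>\ell$, and $J-K>0$. It follows that $J_1=J-\epsilon g>0$ and $K\ge-J_1$.

Finally \eqref{eq R2} gives $w(\ell+s+u)>(z-\epsilon)(g+s+u)$, and thus $z-\epsilon<2w$. By \eqref{eq J2},
\[
wJ_1+\tfrac12\sin^2\nu\,J_2\ge\bigl(w-\tfrac12(z-\epsilon)\bigr)J_1>0 .
\]
This completes the proof of lemma~\ref{lem ineq}.\qed

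\section{Proof of main theorem}\label{ch main}

We first turn the counting function $N$ into a closed form.

\begin{lemma}\label{lem beta}
For $H(L_5)<c\le0$ there is a smooth closed form $\beta$ on $\Sig$ with $[\beta]=[\beta_0]$ and $\beta(V)<0$ everywhere.
\end{lemma}

\begin{proof}
Multiply $V$ by a positive function to get a complete vector field $V_1$ with $|\diff\chi(V_1)|\le1$. Let $\phi^\tau$ be its flow on the cyclic cover, and define
\[
\widehat N=\frac12\int_\RR e^{-|\tau|}\,N\circ\phi^\tau\,\diff\tau .
\]
By \eqref{eq N}, $N\circ\phi^\tau$ grows at most linearly in $\tau$, locally uniformly. By lemma~\ref{lem count}, for each given point and almost every $\tau$ it is constant near that point. Dominated convergence shows that $\widehat N$ is continuous, and so is its derivative along the flow,
\[
V_1\widehat N=\frac12\int_0^\infty e^{-\tau}\bigl(N\circ\phi^\tau-N\circ\phi^{-\tau}\bigr)\,\diff\tau .
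\]
This derivative is negative by lemma~\ref{lem count} and proposition~\ref{prop cross}.

Since $\widehat N\circ T=\widehat N+1$, the function $f_0=\widehat N-\chi/\pi$ descends to $\Sig$. Mollification in a flow box approximates $f_0$ and $V_1f_0$ uniformly on compact sets. With a locally finite partition of unity we obtain a smooth $f$ with $|V_1f-V_1f_0|<|V_1\widehat N|$ everywhere. Take $\beta=\diff\chi/\pi+\diff f$.
\end{proof}

Next we need a primitive with the right sign at infinity. Let $\phi_\infty(q)$ be a cut-off function which vanishes near $I$ and equals one for large $r$. Put
\[
\lambda_\infty=\lambda-\diff(\phi_\infty\,q\cdot p).
\]
For the unregularised vector field $X_H$, Hamilton's equations give
\begin{equation}\label{eq action}
\lambda(X_H)=c+U+\tfrac12|p|^2,\qquad \lambda_\infty(X_H)=c+U-q\cdot\nabla U-\tfrac12|p|^2,
\end{equation}
the latter for large $r$. So if $c<0$, then $\lambda_\infty(X_H)\le c/2$ outside a compact subset of $\Sig$.

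\begin{theorem}\label{thm main}
Let $\mu\in(0,1)$ and $H(L_5)<c<0$, and let $\Sig$ be the regularised energy hypersurface of the planar circular restricted three-body problem.
\begin{enumerate}
\item[(i)] For every sufficiently large $C$ there is a negative contact form $\alpha$ on $\Sig$ with $\diff\alpha=\omega$ and $[\alpha-\lambda]=C[\beta_0]$.
\item[(ii)] There is a smooth map $\Sig\to\RR/\mathbb Z$ in the class $[\beta_0]$ with negative derivative along $V$. Every periodic orbit has $\int\beta_0\le-1$. In particular none is contractible.
\item[(iii)] For every compact set $Q\subset\Sig$ and every sufficiently negative $C$ there is a primitive $\alpha$ of $\omega$ with $[\alpha-\lambda]=C[\beta_0]$ and $\alpha(V)>0$ on $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\beta$ from lemma~\ref{lem beta}. The set on which $\lambda_\infty(V)\ge0$ is compact, and $\beta(V)<0$ everywhere. So $\alpha=\lambda_\infty+C\beta$ satisfies $\alpha(V)<0$ on all of $\Sig$ once $C$ is large. This is (i).

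The periods of $\beta$ are integers, so integrating $\beta$ gives the map in (ii). The integral over a periodic orbit is a negative integer. For (iii) take $\alpha=\lambda+C\beta$.
\end{proof}

By (iii), no compact family of periodic orbits obstructs positive contact forms in all de Rham classes. We close by showing that the sign in (i) is dictated by the behaviour at infinity, and that (i) fails from energy zero on.

\begin{proposition}
Let $c>H(L_5)$ and let $\alpha$ be a contact form on $\Sig$ with $\diff\alpha=\omega$. Then $\alpha$ is negative if $c<0$ and positive if $c\ge0$.
\end{proposition}

\begin{proof}
With $L=q\wedge p$ we have, in polar coordinates,
\[
\dot\varphi=L/r^2-1,\qquad \ddot r=L^2/r^3+\partial_rU,\qquad \dot L=O(r^{-3}).
\]
Fix a large $R_0$, and start at $q=R>R_0$ with $\dot q=-iv$. The initial value of $L$ tends to $-c$ as $R\to\infty$. While $r\ge R_0$ and $|L|\le|c|+1$, we have $-2/r^2\le\ddot r\le-1/(2r^2)$. So $r$ decreases and $\dot r^2\ge1/r-1/R$. During this time $L$ changes by at most a constant times
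\[
\int_{R_0}^Rr^{-3}(1/r-1/R)^{-1/2}\,\diff r\le2R_0^{-3/2}.
\]
Hence the bound on $L$ persists. The orbit reaches $r=R_0$, after a time of at least $R^{3/2}/\sqrt8$ for large $R$.

Together with its mirror image it forms an orbit segment $\gamma_R$ whose ends lie in a fixed compact set. On $\gamma_R$ we have $\dot\varphi<0$. So $\vartheta-\varphi$ and $\varphi_i-\varphi$ stay bounded, and $\int_{\gamma_R}\beta_0$ is bounded independently of $R$. As $[\beta_0]$ generates $H^1_{\mathrm{dR}}(\Sig)$,
\[
\int_{\gamma_R}\alpha=\int_{\gamma_R}\lambda+O(1)=\int_{\gamma_R}\lambda_\infty+O(1).
\]
By \eqref{eq action} this tends to $-\infty$ if $c<0$. If $c\ge0$ it tends to $+\infty$, because $U\ge1/(R+1)$ on $\gamma_R$. The sign of $\alpha(V)$ is constant on the connected manifold $\Sig$, and the claim follows.
\end{proof}

\end{document}
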